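\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sob}{\mathsf{S}}
\newcommand{\Hol}{\mathsf{H}}
\newcommand{\Def}{\mathsf{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Dy}{\mathscr{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Flexibility for the continuity equation\\ up to the sharp uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

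\begin{document}
\maketitle

\begin{abstract}
We prove that the continuity equation on $\T^d$, $d\ge2$, with incompressible fields in $C_tW^{1,p}_x$ and densities in $C_tL^q_x$, is flexible whenever $\frac1p+\frac1q>1+\frac1{dq}$ or $(p,q)=(d,1)$. This is the whole complement of the uniqueness range. A single continuous field realizes every continuous $L^q$-norm profile exactly. Every continuous path of densities with constant mean is a uniform limit of solutions, which are nonnegative if the path is. There is also a single field that joins any two densities of equal mean in $\bigcup_{s>q}L^s$. A field that does this for all densities in $L^q$ exists if and only if $W^{1,p}$ does not embed in $L^{q'}$.
\end{abstract}

\bigskip
\noindent\textbf{MSC:} 35A02; 35Q49; 35D30; 34A12.\\
\noindent\textbf{Keywords:} Continuity equation; Sobolev vector fields; Flexibility; $h$-principle; Nonuniqueness.

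\section{Introduction}

The theory of DiPerna and Lions \cite{DL} deals with the equation
\begin{equation}\label{CE}
\partial_t\rho+\diver(\rho b)=0,\qquad \diver b=0\qquad\text{in }(0,1)\times\T^d, \tag{CE}
\end{equation}
for velocity fields $b\in L^1_tW^{1,p}_x$. It shows that a datum in $L^q$ generates exactly one solution in $L^\infty_tL^q_x$ as soon as
\begin{equation}\label{range-DL}
\frac1p+\frac1q\le1 .
\end{equation}
This solution is carried by the regular Lagrangian flow of $b$. The flow preserves the Lebesgue measure, so $\|\rho(t)\|_{L^q}$ does not depend on time.

The first counterexamples outside \eqref{range-DL} were found by Modena and Sz\'ekelyhidi \cite{MoSz18,MoSz19} using convex integration. Modena and Sattig \cite{MoSa} extended them to
\begin{equation}\label{range-MS}
\frac1p+\frac1q>1+\frac1d ,
\end{equation}
and Bru\`e, Colombo and De Lellis \cite{BCD} obtained positive solutions in the same range. Under \eqref{range-MS} the embedding $W^{1,p}\hookrightarrow L^{q'}$ fails. These constructions show that the equation is \emph{flexible}: solutions can be made to follow a prescribed evolution approximately. For densities that are unbounded in time the picture is different \cite{CL}, and we do not consider them.

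The threshold for uniqueness lies between \eqref{range-DL} and \eqref{range-MS}. Nonnegative solutions are unique when $p>d$ \cite{CC}, and more generally when $\frac1p+\frac1q<1+\frac1{dq}$ \cite{BCD}. Building on Kumar's example of nonunique trajectories \cite{Kumar}, Bru\`e, Colombo and Kumar \cite{BCK} gave a self-similar counterexample under the opposite strict inequality. Cianfrocca and Modena \cite{CM} then showed that fields with nonunique solutions are dense in that range. Very recently, R.~Colombo and Sorella \cite[Theorem 1.1]{CS} and Huysmans \cite[Theorem 1.1]{Huy} independently removed the sign condition and included the critical line. If $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{range-U}
\frac1p+\frac1q\le1+\frac1{dq},\qquad (p,q)\ne(d,1),
\end{equation}
and $b\in L^1_tW^{1,p}_x$, then every solution of \eqref{CE} in $L^\infty_tL^q_x$ is the Lagrangian one. For the excluded pair $(d,1)$, nonuniqueness with fields and densities continuous in time is stated as a conjecture in \cite[Conjecture 1.4]{Huy}. It is noted in \cite[Remark 1.2]{CS} that the method of \cite{BCK} can be adapted to give an example that is bounded in time.

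Much less is known about flexibility once the Sobolev embedding holds. M.~Colombo, R.~Colombo and Kumar \cite{CCK} proved that, for $d\ge3$ and $q>1$, every continuous profile $\phi\ge0$ can be uniformly approximated by the $L^q$-norm of a solution, provided that
\begin{equation}\label{range-CCK}
\frac1p+\frac1q>1+\frac1d-\delta,\qquad \delta=\frac1{1944\,d^4q'^2(d+q+q')^2+6q'} .
\end{equation}
Their densities may change sign, and their field depends on the profile and on the accuracy. They asked whether one can take $\delta=1/(dq')$.

We show that one can, and that flexibility holds for all exponents not covered by \eqref{range-U}. These are the pairs $p,q\in[1,\infty)$ with
\begin{equation}\label{F}
\frac1p+\frac1q>1+\frac1{dq}\qquad\text{or}\qquad(p,q)=(d,1). \tag{F}
\end{equation}
The first alternative forces $p<d$. Throughout the paper we fix an arbitrary $\alpha\in[0,1)$ if $p<d$, and we set $\alpha=0$ if $p=d$. A field is \emph{admissible} if it is incompressible and belongs to $C([0,1];W^{1,p}\cap C^\alpha)$. In particular, it is continuous and lies in $C_tL^{q'}_x$. Unless stated otherwise, solutions belong to $C([0,1];L^q)$. We say that a solution \emph{joins} $\rho(0)$ to $\rho(1)$.

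\begin{thm}\label{thm-profile}
Let $d\ge2$ and assume \eqref{F}. There is an admissible field $b$ on $\T^d$ with the following property. For every continuous $\phi:[0,1]\to[0,\infty)$, equation \eqref{CE} has a solution $\rho\in C([0,1];L^q(\T^d))$ such that
\[
\|\rho(t)\|_{L^q}=\phi(t)\qquad\text{for every }t\in[0,1].
\]
If $q>1$ and $\phi>0$, the solution can be taken nonnegative.
\end{thm}

By conservation of mass, no other nonconstant profile is possible for a nonnegative solution. The next result is an $h$-principle, in which the density itself is prescribed up to a small error.

\begin{thm}\label{thm-h}
Let $d\ge2$ and assume \eqref{F}. Let $\bar\rho\in C([0,1];L^q(\T^d))$ have mean independent of time, and let $\epsilon>0$. There are an admissible field $b$ and a solution $\rho$ of \eqref{CE}, nonnegative if $\bar\rho$ is, such that
\[
\max_{t\in[0,1]}\|\rho(t)-\bar\rho(t)\|_{L^q}<\epsilon .
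\]
Moreover, either one of the following conditions can be imposed:
\begin{itemize}
\item[(a)] $\rho(0)=\bar\rho(0)$ and $\rho(1)=\bar\rho(1)$;
\item[(b)] $\|\rho(t)\|_{L^q}=\|\bar\rho(t)\|_{L^q}$ for every $t\in[0,1]$.
\end{itemize}
\end{thm}

Under \eqref{range-U} the $L^q$-norm is conserved, so the range \eqref{F} is optimal in both theorems. This is our only use of the uniqueness results of \cite{CS,Huy}. In general, (a) and (b) cannot hold together; see Remark \ref{rmk-both}.

By (a), any two densities with the same mean are joined by a solution. One may then ask for a \emph{universal} field, which does this for all pairs of densities. For this question the Sobolev embedding turns out to be the exact threshold. We write $L^{q+}=\bigcup_{s>q}L^s(\T^d)$.

\begin{thm}\label{thm-univ}
Let $d\ge2$ and assume \eqref{F}.
\begin{itemize}
\item[(i)] There is an admissible field for which any $\rho_0,\rho_1\in L^{q+}$ with the same mean are joined by a solution in $C([0,1];L^q(\T^d))$, nonnegative if $\rho_0$ and $\rho_1$ are.
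\item[(ii)] Suppose that $W^{1,p}\not\hookrightarrow L^{q'}$, that is, \eqref{range-MS} holds or $(p,q)=(d,1)$. Then (i) is true with $L^q$ in place of $L^{q+}$.
\item[(iii)] Suppose that $W^{1,p}\hookrightarrow L^{q'}$, and let $b\in L^1_tW^{1,p}_x$ be any incompressible field. Then the densities that can be joined to a constant by a weak solution in $L^\infty_tL^q_x$ form a meagre subset of $L^q(\T^d)$.
\end{itemize}
\end{thm}

The case $(p,q)=(d,1)$ of our construction proves \cite[Conjecture 1.4]{Huy}, with a field that is also continuous; see Remark \ref{rmk-conj}. It has a consequence for trajectories as well. These are unique for almost every starting point when $p>d$ \cite{CC}, and may be nonunique for almost every starting point when $p<d$ \cite{Kumar}.

\begin{cor}\label{cor-ode}
For every $d\ge2$ there is a continuous incompressible field $b\in C([0,1];W^{1,d}(\T^d;\R^d))$ such that, for all $x,y\in\T^d$, some integral curve $\gamma$ of $b$ satisfies $\gamma(0)=x$ and $\gamma(1)=y$.
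\end{cor}

Our proofs rely on the linearity of \eqref{CE} in $\rho$ and do not use convex integration. They give the statement asked for in \cite{CCK}, but do not decide whether the scheme of that paper can itself reach \eqref{F}.

\paragraph{Outline of the proof.}
All our constructions start from a model solution, which compresses the uniform density on the unit cube into a concentric cube of side $\theta$. For $p<d$ it satisfies
\[
\|\nabla b\|_{C_tL^p_x}\lesssim\theta^{d/p-1},\qquad\|\rho\|_{C_tL^q_x}\lesssim\theta^{-d/q'} .
\]
Thus producing the small cube costs no more than translating it. Suppose that a compression of ratio $\kappa$ has to be performed in every cell of a grid, and that the cells are treated in $M$ consecutive groups. Each group has volume $1/M$ and is given time $1/M$. On the active cells the two norms are then of order
\begin{equation}\label{gains}
M^{1/p'}\kappa^{d/p-1}\qquad\text{and}\qquad M^{-1/q}\kappa^{-d/q'} .
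\end{equation}
With $\kappa=M^{-a}$, both are negative powers of $M$ for some $a>0$ exactly when $d(p-1)(q-1)<d-p$. This is the inequality in \eqref{F}.

We use this gain twice. First, it produces the model solution: each cell is compressed, carried to its destination and expanded there, and the first and last steps are copies of model solutions. This recursion, the asynchronous motion of the cells, and their implementation through a fixed point are ideas of \cite{BCK}. In our version a whole slab of cells moves at once. The mesh of the grid is then independent of $M$, and this gives H\"older continuity. A logarithmic cutoff gives the endpoint $(d,1)$.

Second, the gain allows us to replace the dyadic averages of a density by those of the previous generation, at a cost that vanishes at fine scales. Running through all generations joins an arbitrary density to its mean. Cubes where the density is very large have to be treated separately, and this is where the Sobolev threshold reappears. Exact norm profiles are obtained by switching on suitable members of a countable family of compressions in disjoint cubes. Rescaled and reparametrized copies of the example of \cite{BCK} are used in a related way, for a different purpose, in \cite[Section 3]{CS}.

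Section \ref{sec-comp} states the compression theorem and deduces Theorem \ref{thm-profile}. Section \ref{sec-lemmas} develops the tools for rearranging mass, and Section \ref{sec-proofs} proves the remaining results above. The model solution is constructed in Section \ref{sec-constr} and estimated in Section \ref{sec-est}.

\section{The compression theorem}\label{sec-comp}

From now on $d\ge2$ and \eqref{F} holds. Unless stated otherwise, $C$ denotes a constant depending only on $d,p,q,\alpha$. We set $Q=[-\frac12,\frac12]^d$ and $Q_r(z)=z+rQ$. All cubes are of this form with $0<r\le1$, and we call cubes disjoint if their interiors are. Functions on a cube are extended by zero to $\R^d$, and are periodized when we work on $\T^d$. We put
\[
\theta_0=\frac1{16d},\qquad
\omega(\theta)=\begin{cases}\theta^{d/p-1}&\text{if }p<d,\\ |\log\theta|^{-1/d'}&\text{if }p=d,\end{cases}
\qquad 0<\theta\le\theta_0 .
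\]
The function $\omega$ is increasing and tends to $0$ as $\theta\to0$. When $p<d$, condition \eqref{F} lets us fix $a>\frac{p-1}{d-p}$ with $ad(q-1)<1$. Then
\begin{equation}\label{beta}
\beta\coloneqq\min\Big\{a\Big(\frac dp-1\Big)-\frac1{p'},\ \frac1q-\frac{ad}{q'}\Big\}>0,
\end{equation}
and both quantities in \eqref{gains} are at most $M^{-\beta}$ when $\kappa=M^{-a}$.

\begin{defn}
For $K=Q$ or $K=\T^d$, let $\V(K)$ be the space of admissible fields that are supported in $K$ and vanish at $t=0$ and $t=1$. For any admissible field we write
\[
\Sob(b)=\sup_t\|\nabla b(t)\|_{L^p},\qquad \Hol(b)=\sup_t\sup_{x\ne y}\frac{|b(t,x)-b(t,y)|}{|x-y|^\alpha}.
\]
\end{defn}

Every field we construct vanishes somewhere at each time. For such fields $\Sob+\Hol$ controls the norm of $C_t(W^{1,p}\cap C^\alpha)_x$. In particular, it is a complete norm on $\V(Q)$.

A \emph{pair} $(\rho,b)$ consists of a density in $C_tL^q_x$ and an admissible field. It solves \eqref{CE} if and only if
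\begin{equation}\label{weak}
\int\big(\rho(t_2)-\rho(t_1)\big)\psi\,dx-\int_{t_1}^{t_2}\!\!\int\rho\,b\cdot\nabla\psi\,dx\,dt=0
\end{equation}
for all $t_1\le t_2$ and all smooth $\psi=\psi(x)$. If $b$ is supported in a cube $K$, then $\one_K$ is a stationary solution, because $\one_Kb=b$. We use three operations on pairs, all of which send solutions to solutions.

\emph{Change of time.} For a $C^1$ function $\chi$ with values in $[0,1]$, we form $\big(\rho(\chi(t)),\chi'(t)b(\chi(t))\big)$. The chain rule applies because, for a solution, $t\mapsto\int\rho(t)\psi$ is $C^1$. The choice $\chi(t)=1-t$ gives the \emph{reversal}. Running a pair on an interval of length $T$, by an affine change of time, divides $\Sob$ and $\Hol$ by $T$.

\emph{Concatenation.} Suppose that $k$ pairs have fields vanishing at $t=0,1$, and that each density ends where the next one starts. We run them consecutively on intervals of length $1/k$. Each seminorm of the resulting field is $k$ times the largest of the original ones.

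\emph{Copies.} The copy in $Q_r(z)$ of a pair supported in $Q$ is $\big(\rho(t,\frac{x-z}r),\,r\,b(t,\frac{x-z}r)\big)$. If $(\rho^\sharp,b^\sharp)$ is the sum of the copies in disjoint cubes of side $r$ and total volume $\mu$, then
\begin{equation}\label{scaling}
\Sob(b^\sharp)=\mu^{1/p}\Sob(b),\qquad \Hol(b^\sharp)\le2r^{1-\alpha}\Hol(b),\qquad\|\rho^\sharp(t)\|_{L^q}=\mu^{1/q}\|\rho(t)\|_{L^q}.
\end{equation}
We still obtain a solution if we copy different solutions for $b$ into different cubes, or if we add a stationary density that vanishes on the cubes.

\begin{thm}\label{thm-comp}
For every $\theta\in(0,\theta_0]$ there are a field $b_\theta\in\V(Q)$ and a nonnegative solution $\rho_\theta$, supported in $Q$, which joins $\one_Q$ to $\theta^{-d}\one_{\theta Q}$. They satisfy
\[
\Sob(b_\theta)\le C\omega(\theta),\qquad\Hol(b_\theta)\le C\theta^{-\alpha},\qquad\|\rho_\theta\|_{C_tL^q_x}\le C\theta^{-d/q'} .
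\]
\end{thm}

\begin{rmk}\label{rmk-conj}
Take $(p,q)=(d,1)$. Follow $(\rho_\theta-\one_Q,b_\theta)$ by its reversal, and extend the pair by zero to all other times. This gives a continuous field in $C_tW^{1,d}_x$ and a nonzero solution $\rho\ge-1$ in $C_tL^1_x$ with compact support in time. After a shift of time, this is the assertion of \cite[Conjecture 1.4]{Huy}.
\end{rmk}

We postpone the proof of Theorem \ref{thm-comp} to Sections \ref{sec-constr} and \ref{sec-est}. To deduce Theorem \ref{thm-profile}, we first raise the norm by a given amount during a given time interval.

\begin{lem}\label{lem-bump}
Let $K$ be a cube, $c\in\R$ and $h,\eta>0$. Let $I'$ be a compact interval contained in a bounded open interval $I\subset\R$. There is a solution $(\sigma,v)$, defined for $t\in\R$ and supported in $K$, such that $\Sob(v)+\Hol(v)\le\eta$, $(\sigma(t),v(t))=(c\one_K,0)$ for $t\notin I$, and
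\[
h\one_{I'}(t)\le\int_K\big(|\sigma(t)|^q-|c|^q\big)\le h\one_I(t).
\]
If $c>0$ and $q>1$, then $\sigma\ge0$.
\end{lem}

\begin{proof}
For $A>0$ consider the solution $\sigma_0=c\one_Q+A(\rho_\theta-\one_Q)$ for the field $b_\theta$, and set
\[
e_0(t)=|K|\int_Q\big(|\sigma_0(t)|^q-|c|^q\big).
\]
This function is continuous and vanishes at $0$. It is nonnegative by Jensen's inequality, since $\sigma_0(t)$ has mean $c$ on $Q$.

If $c>0$ and $q>1$, take $A=c$. Then $\sigma_0\ge0$, and $e_0(1)=|K|c^q(\theta^{-d(q-1)}-1)\ge h$ for small $\theta$. In the other cases, given $\theta$, take $A$ so large that $e_0(1)\ge h$. Let $t_*$ be the first time at which $e_0=h$.

Fix $\chi\in C_c^\infty(I;[0,1])$ with $\chi=1$ on $I'$. Apply the change of time $t_*\chi$ to $(\sigma_0,b_\theta)$, and copy the result into each of $L^d$ equal subcubes tiling $K$. The integral in the statement equals $e_0(t_*\chi(t))$, which has the required bounds. By \eqref{scaling},
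\[
\Sob(v)+\Hol(v)\le C\|\chi'\|_{L^\infty}\big(\omega(\theta)+L^{\alpha-1}\theta^{-\alpha}\big).
\]
This is at most $\eta$ if we choose first $\theta$ small and then $L$ large.
\end{proof}

\begin{prop}\label{prop-corr}
Let $K$ be a cube and $c\in\R$. There is an admissible field $v$ supported in $K$ such that, for every continuous $e:[0,1]\to[0,\infty)$, some solution $\sigma$ supported in $K$ satisfies
\begin{equation}\label{corr}
\int_K|\sigma(t)|^q=|c|^q|K|+e(t)\qquad\text{for every }t\in[0,1].
\end{equation}
If $c>0$ and $q>1$, then $\sigma\ge0$. The density $\sigma$ is also a solution for an admissible field $v^e$, supported in $K$ and depending on $e$, such that $(\sigma(t),v^e(t))=(c\one_K,0)$ whenever $e(t)=0$.
\end{prop}

\begin{proof}
List the triples $(h,I',I)$ of Lemma \ref{lem-bump} with rational $h$ and rational endpoints as $(h_j,I_j',I_j)_{j\ge1}$, each triple appearing infinitely often. Choose disjoint cubes $K_j\subset K$. Let $(\sigma_j,v_j)$ be given by the lemma in $K_j$ with $\eta=2^{-j}$, and set
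\[
v=\sum_jv_j,\qquad e_j(t)=\int_{K_j}\big(|\sigma_j(t)|^q-|c|^q\big).
\]
The restriction of $v$ to $[0,1]$ is admissible.

Extend $e$ to a nonnegative function in $C_c(\R)$, and fix a rational $h>0$. For each $k\ge1$, the compact set $\{e\ge(k+1)h\}$ meets finitely many components of the open set $\{e>kh\}$. Choosing one index for each of these components, we find a finite sum of functions $e_j$ that lies between $h\one_{\{e\ge(k+1)h\}}$ and $h\one_{\{e>kh\}}$. We use distinct indices for distinct $k$ and sum over $k$. This gives a finite sum of functions $e_j$ lying between $e-2h$ and $e$.

The remainder is again a nonnegative function in $C_c(\R)$, so we can repeat the procedure with $h/2,h/4,\dots$, always using new indices. We obtain a set of indices $\mathcal J$ such that
\[
e=\sum_{j\in\mathcal J}e_j\quad\text{uniformly},\qquad I_j\subset\{e>0\}\quad\text{for every }j\in\mathcal J .
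\]
Define
\[
\sigma=c\one_K+\sum_{j\in\mathcal J}(\sigma_j-c\one_{K_j}),\qquad v^e=\sum_{j\in\mathcal J}v_j .
\]
The terms of the first series are supported in disjoint cubes, and
\[
\|\sigma_j(t)-c\one_{K_j}\|_{L^q}^q\le2^q\big(e_j(t)+|c|^q|K_j|\big).
\]
Hence the series converges in $C_tL^q_x$. Each term solves the equation for both $v$ and $v^e$. These fields are bounded, so $\sigma$ solves it too. The remaining assertions follow from the corresponding properties of $(\sigma_j,v_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-profile}]
Take disjoint cubes $K^0,K^1\subset\T^d$. Let $b$ be the sum of the fields given by Proposition \ref{prop-corr} for $(K,c)=(K^0,0)$ and $(K,c)=(K^1,1)$. Given $\phi$, the solution in $K^0$ with $e=\phi^q$, extended by zero, has norm $\phi$.

If $q>1$ and $m=\min\phi>0$, let $\sigma\ge0$ be the solution in $K^1$ with $e=(\phi/m)^q-1$. Then $\rho=m(\sigma+\one_{\T^d\setminus K^1})$ is a nonnegative solution, and $\|\rho(t)\|_{L^q}^q=m^q(1+e(t))=\phi(t)^q$.
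\end{proof}

\section{The fundamental lemmas}\label{sec-lemmas}

\paragraph{Moving a small cube.}
The first lemma is a version of the traveling building blocks of \cite{MoSa,BCD,Kumar}. It does not depend on Theorem \ref{thm-comp}.

\begin{lem}\label{lem-move}
Let $\theta\in(0,\theta_0]$ and $r\in(0,1]$, and let $z:[0,1]\to\R^d$ be smooth with $\dot z(0)=\dot z(1)=0$. There is a smooth incompressible field $u$, vanishing at $t=0,1$, such that $u(t)$ is supported in $Q_r(z(t))$, the density $\one_{Q_{\theta r}(z(t))}$ is a solution, and
\[
\Sob(u)\le C\|\dot z\|_{L^\infty}r^{d/p-1}\omega(\theta),\qquad\Hol(u)\le C\|\dot z\|_{L^\infty}(\theta r)^{-\alpha}.
\]
\end{lem}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. Put $r_0=\sqrt d\,\theta$. Let $\Lambda=1$ if $p<d$, and $\Lambda=\frac12|\log\theta|$ if $p=d$. In both cases $\Lambda\ge1$ and $r_0\exp\Lambda\le\sqrt{d\theta}\le\frac14$. For $\xi\in\R^d$ set
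\[
\chi(x)=\zeta\Big(\frac1\Lambda\log\frac{|x|}{r_0}\Big),\qquad
w_\xi=\chi\xi+\frac{(x\cdot\nabla\chi)\xi-(\xi\cdot\nabla\chi)x}{d-1}.
\]
The $i$-th component of $w_\xi$ is $\frac1{d-1}\sum_j\partial_j\big(\chi\,(\xi_ix_j-x_i\xi_j)\big)$, so $\diver w_\xi=0$ by antisymmetry. The field $w_\xi$ is supported in $Q$ and equals $\xi$ on $\theta Q$. Since $|\nabla^k\chi|\le C\Lambda^{-1}|x|^{-k}$ for $k=1,2$, we have
\[
|w_\xi|\le C|\xi|,\qquad|\nabla w_\xi|\le\frac{C|\xi|}{\Lambda|x|}\one_{\{r_0\le|x|\le r_0\exp\Lambda\}}.
\]
Integration gives $\|\nabla w_\xi\|_{L^p}\le C|\xi|\omega(\theta)$. Interpolating the two pointwise bounds shows that the H\"older seminorm is at most $C|\xi|\theta^{-\alpha}$. Now take $u(t,x)=w_{\dot z(t)}\big((x-z(t))/r\big)$, which equals $\dot z(t)$ on $Q_{\theta r}(z(t))$.
\end{proof}

\paragraph{Averaging over a cube.}
The \emph{children} of a cube are the $2^d$ cubes obtained by bisecting its sides. The next lemma provides one field along which a density may be averaged completely, partially, or not at all.

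\begin{lem}\label{lem-av}
For every $\theta\in(0,\theta_0]$ there is $V_\theta\in\V(Q)$, with $\Sob(V_\theta)\le C\omega(\theta)$ and $\Hol(V_\theta)\le C\theta^{-\alpha}$, that has the following property. Let $g:Q\to\R$ be constant on each child of $Q$, let $\bar g$ be its mean, and let $\lambda\in[0,1]$. Then a solution $\rho$ supported in $Q$ joins $g$ to $(1-\lambda)g+\lambda\bar g\one_Q$ and satisfies
\[
\rho\ge\min_Q g\ \text{ on }Q,\qquad\max_t\|\rho(t)-\bar g\|_{L^q(Q)}\le C\big(1+\lambda\theta^{-d/q'}\big)\osc_Q g .
\]
\end{lem}

\begin{proof}
For each child $Q^k=Q_{1/2}(z_k)$ we concatenate three solutions:
\begin{itemize}
\item the copy of $(\rho_\theta,b_\theta)$ in $Q^k$;
\item the translation of $\theta^{-d}\one_{Q_{\theta/2}(z_k)}$ along the segment from $z_k$ to $0$, given by Lemma \ref{lem-move} with $r=\frac12$;
\item the reversal of $(2^{-d}\rho_{\theta/2},b_{\theta/2})$.
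\end{itemize}
This gives a field $u^k\in\V(Q)$ and a nonnegative solution joining $\one_{Q^k}$ to $2^{-d}\one_Q$, with norm at most $C\theta^{-d/q'}$. Let $v^k$ be $u^k$ followed by its reversal, and let $V_\theta$ be the concatenation of $v^1,\dots,v^{2^d}$. The bounds on $V_\theta$ follow from Theorem \ref{thm-comp} and Lemma \ref{lem-move}.

By the theory of bounded solutions in \cite{DL}, every datum $0\le f\le\one_Q$ generates a solution for $u^j$ that is continuous in $L^q$ and stays between $0$ and $\one_Q$. Followed by its reversal, it gives a solution for $v^j$ that joins $f$ to itself. We call this the idle solution.

We define two solutions for $V_\theta$ starting from $\one_{Q^k}$. The first, $\tau^k$, is idle during every $v^j$. The second, $\sigma^k$, is idle during $v^j$ for $j<k$, moves to $2^{-d}\one_Q$ during the first half of $v^k$, and is stationary afterwards. Both are nonnegative, with $\tau^k\le\one_Q$ and $\|\sigma^k\|_{C_tL^q_x}\le C\theta^{-d/q'}$. If $g_k$ is the value of $g$ on $Q^k$ and $g_*=\min_kg_k$, the required solution is
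\[
\rho=g_*\one_Q+\sum_k(g_k-g_*)\big((1-\lambda)\tau^k+\lambda\sigma^k\big).\qedhere
\]
\end{proof}

\paragraph{Step functions.}
Let $\Dy_n$ be the family of dyadic cubes of side $2^{-n}$ in $\T^d$. An \emph{$n$-step function} is a function that is constant on each of them. A \emph{local move} is a solution whose field lies in $\V(\T^d)$ and is supported in one cube $P$ with children in $\Dy_n$, and whose density agrees outside $P$ with a stationary $n$-step function. The cube $P$ need not be dyadic.

\begin{lem}\label{lem-step}
Let $n\ge2$, and let $f,g$ be $n$-step functions with the same mean and with $|f|,|g|\le A$. A finite concatenation of local moves joins $f$ to $g$ and satisfies
\[
\max_t\|\rho(t)-f\|_{L^q}\le\|g-f\|_{L^q}+CA2^{-nd/q}.
\]
It is nonnegative if $f$ and $g$ are, and stationary if $f=g$.
\end{lem}

\begin{proof}
If $f=g$, use the zero field. Otherwise, call an $n$-step function $h$ intermediate if it has the same mean as $f$ and lies pointwise between $f$ and $g$. Such a function satisfies $\|h-f\|_{L^q}\le\|g-f\|_{L^q}$.

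If $h\ne g$ is intermediate, there are $K,K'\in\Dy_n$ with $h>g$ on $K$ and $h<g$ on $K'$. Let $\delta\le2A$ be the smaller of the two gaps. Then $h'=h-\delta\one_K+\delta\one_{K'}$ is intermediate and agrees with $g$ on more cubes than $h$ does. Starting from $f$, we reach $g$ after finitely many such replacements. It is therefore enough to join $h$ to $h'$ while staying within $CA2^{-nd/q}$ of $h$.

Choose $K=K_0,\dots,K_L=K'$ in $\Dy_n$ so that consecutive cubes share a face. Set $h_l=h-\delta\one_K+\delta\one_{K_l}$. Then $h_0=h$, $h_L=h'$, $|h_l|\le3A$ and $\|h_l-h\|_{L^q}\le4A2^{-nd/q}$. Also $h_l\ge0$ if $f,g\ge0$.

The functions $h_l$ and $h_{l+1}$ agree outside a cube $P$ with children in $\Dy_n$, and they have the same mean on $P$. We use Lemma \ref{lem-av} in $P$, with $\theta=\theta_0$ and $\lambda=1$, to average $h_l$. We then run the reversal of the corresponding solution for $h_{l+1}$. These two local moves preserve nonnegativity and stay within $CA|P|^{1/q}$ of $h_l$.
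\end{proof}

\paragraph{Relaxation to the mean.}
Let $E_nf$ be the $n$-step function given by the averages of $f$ on the cubes of $\Dy_n$. The operator $E_n$ is a contraction on each $L^s$, and $E_nf\to f$ in $L^q$ for $f\in L^q$.

\begin{prop}\label{prop-relax}
For every $f\in L^q(\T^d)$ there are $b\in\V(\T^d)$ and a solution $\rho$, nonnegative if $f$ is, such that
\[
\rho(0)=f,\qquad\rho\big(\tfrac1{n+1}\big)=E_nf,\qquad b\big(\tfrac1{n+1}\big)=0\qquad\text{for every }n\ge0 .
\]
The same field can be used for all $f\in L^{q+}$. If $W^{1,p}\not\hookrightarrow L^{q'}$, the same field can be used for all $f\in L^q$.
\end{prop}

\begin{proof}
We construct fields $B_n\in\V(\T^d)$ and solutions $\rho^n$ joining $E_{n+1}f$ to $E_nf$, such that
\begin{equation}\label{goal}
n^2\big(\Sob(B_n)+\Hol(B_n)\big)\to0,\qquad\|\rho^n-E_nf\|_{C_tL^q_x}\to0 .
\end{equation}
We then run $(\rho^n,B_n)$ on $[\frac1{n+2},\frac1{n+1}]$ and set $(\rho(0),b(0))=(f,0)$. By \eqref{goal} the pair is continuous at $t=0$, and \eqref{weak} extends to $t_1=0$.

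All the solutions below are made of copies of those in Lemma \ref{lem-av}, so they are nonnegative when $f$ is. Write $\Delta_n=E_{n+1}f-E_nf$, and let $o_K$ be the oscillation of $E_{n+1}f$ on $K\in\Dy_n$. Since $\Delta_n$ is constant on the children of $K$ and $o_K\le2\|\Delta_n\|_{L^\infty(K)}$,
\begin{equation}\label{osc}
\Big(\sum_{K\in\Dy_n}|K|\,o_K^s\Big)^{1/s}\le C\|\Delta_n\|_{L^s}\qquad\text{for }1\le s<\infty .
\end{equation}

\medskip\noindent\emph{Case 1: $W^{1,p}\not\hookrightarrow L^{q'}$.}
For a parameter $\vartheta_n\in(0,\theta_0]$, put $J=\lceil\vartheta_n^{-d/q'}\rceil$. Copy $V_{\vartheta_n}$ into all cubes of $\Dy_n$, and let $B_n$ be the concatenation of $J$ repetitions of this field. In repetition $j=0,\dots,J-1$ we use Lemma \ref{lem-av} with $\lambda=1/(J-j)$ to join
\[
E_nf+\Big(1-\frac jJ\Big)\Delta_n\qquad\text{to}\qquad E_nf+\Big(1-\frac{j+1}J\Big)\Delta_n .
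\]
On a cube $K$, the product of $\lambda$ and the current oscillation is $o_K/J$. By \eqref{osc},
\[
\|\rho^n-E_nf\|_{C_tL^q_x}\le C\big(1+J^{-1}\vartheta_n^{-d/q'}\big)\|\Delta_n\|_{L^q}\le C\|\Delta_n\|_{L^q}\to0 .
\]
For the field we have
\[
\Sob(B_n)\le C\vartheta_n^{-d/q'}\omega(\vartheta_n),\qquad\Hol(B_n)\le C2^{-n(1-\alpha)}\vartheta_n^{-\alpha-d/q'} .
\]
Under \eqref{range-MS}, the number $\nu=d/p-1-d/q'$ is positive, and we take $\vartheta_n=\theta_0(n+1)^{-3/\nu}$. If $(p,q)=(d,1)$, then $\alpha=d/q'=0$, and we take $\vartheta_n$ with $\omega(\vartheta_n)\le(n+1)^{-3}$. In both cases \eqref{goal} holds, and $B_n$ does not depend on $f$.

\medskip\noindent\emph{Case 2: $W^{1,p}\hookrightarrow L^{q'}$.}
Here $p<d$. With $a$ and $\beta$ as in \eqref{beta}, set
\[
\gamma=\frac{1-\alpha}{2(1+a)},\qquad M_n=2^{\lfloor\gamma n\rfloor},\qquad\kappa_n=\theta_0M_n^{-a},\qquad\Lambda_n=M_n^{\beta/2}.
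\]
Call $K\in\Dy_n$ \emph{light} if $o_K\le\Lambda_n$, and \emph{heavy} otherwise. The field $B_n$ is the concatenation of two fields $B_n'$ and $B_n''$, which average the light and the heavy cubes respectively.

Split $\Dy_n$, independently of $f$, into $M_n$ groups of volume $1/M_n$. For each group take the sum of the copies of $V_{\kappa_n}$ in its cubes, and let $B_n'$ be the concatenation of these $M_n$ fields. By \eqref{scaling} and \eqref{beta},
\[
\Sob(B_n')\le CM_n^{1/p'}\kappa_n^{d/p-1}\le CM_n^{-\beta},\qquad
\Hol(B_n')\le CM_n^{1+a}2^{-n(1-\alpha)}\le C2^{-n(1-\alpha)/2}.
\]
Both bounds decay exponentially in $n$. When a group is active, we use $\lambda=1$ in its light cubes and $\lambda=0$ in its heavy cubes.

On an active light cube $K$, the density differs from $E_nf$ in $L^q(K)$ by at most $C|K|^{1/q}\kappa_n^{-d/q'}\Lambda_n$. On every other cube the difference is at most $C|K|^{1/q}o_K$. Thus, during $B_n'$,
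\[
\|\rho^n(t)-E_nf\|_{L^q}\le CM_n^{-1/q}\kappa_n^{-d/q'}\Lambda_n+C\|\Delta_n\|_{L^q}\le CM_n^{-\beta/2}+C\|\Delta_n\|_{L^q}\to0 .
\]
At the end, the density equals $E_nf$ on the light cubes and $E_{n+1}f$ on the heavy ones. There are two ways to finish.

For a general $f\in L^q$, let $B_n''$ be the sum of the copies of $V_{\theta_0}$ in the heavy cubes, and use $\lambda=1$. The density stays within $C\|\Delta_n\|_{L^q}$ of $E_nf$. By \eqref{osc}, the heavy cubes have total volume at most $C\Lambda_n^{-q}\|f\|_{L^q}^q$. Hence
\[
\Sob(B_n'')\le C\big(\|f\|_{L^q}/\Lambda_n\big)^{q/p},\qquad\Hol(B_n'')\le C2^{-n(1-\alpha)},
\]
and \eqref{goal} follows.

For a field independent of $f$, put $\vartheta_n=\theta_0(n+1)^{-3p/(d-p)}$, and let $B_n''$ be the sum of the copies of $V_{\vartheta_n}$ in all cubes of $\Dy_n$. Then
\[
\Sob(B_n'')\le C(n+1)^{-3},\qquad\Hol(B_n'')\le C2^{-n(1-\alpha)}\vartheta_n^{-\alpha}.
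\]
We keep the density constant in the light cubes and use $\lambda=1$ in the heavy ones. If $f\in L^s$ with $q<s<\infty$, then \eqref{osc} shows that, during $B_n''$,
\[
\|\rho^n(t)-E_nf\|_{L^q}\le C\vartheta_n^{-d/q'}\Big(\sum_{K\text{ heavy}}|K|\,o_K^q\Big)^{1/q}
\le C\vartheta_n^{-d/q'}\Lambda_n^{1-s/q}\big(C\|f\|_{L^s}\big)^{s/q}.
\]
This tends to zero, because $\vartheta_n^{-1}$ grows polynomially and $\Lambda_n$ grows exponentially. So \eqref{goal} holds for every $f\in L^{q+}$.
\end{proof}

\section{Prescribed paths and universal fields}\label{sec-proofs}

\paragraph{The $h$-principle.}
We follow the given path by step functions, and then correct either the endpoints or the norm.

\begin{proof}[Proof of Theorem \ref{thm-h}]
\emph{Step 1: approximation by local moves.}
Fix $\eta>0$. Take $k\ge2$ so large that $\|\bar\rho(t)-\bar\rho(s)\|_{L^q}\le\eta$ whenever $|t-s|\le1/k$. Put $f_i=E_n\bar\rho(i/k)$ for $i=0,\dots,k$. By H\"older's inequality,
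\[
2^{-nd/q}\|f_i\|_{L^\infty}\le\max_{K\in\Dy_n}\|\bar\rho(i/k)\|_{L^q(K)}\to0\qquad\text{as }n\to\infty .
\]
Also $\|f_{i+1}-f_i\|_{L^q}\le\eta$. For all large $n$, Lemma \ref{lem-step} therefore joins $f_i$ to $f_{i+1}$ within distance $2\eta$ of $f_i$, and $\|f_i-\bar\rho(i/k)\|_{L^q}\le\eta$. We run these solutions on the intervals $[\frac ik,\frac{i+1}k]$. The result consists of finitely many local moves, stays within $4\eta$ of $\bar\rho$, and is nonnegative if $\bar\rho$ is.

\medskip\noindent\emph{Step 2: condition (a).}
Apply Proposition \ref{prop-relax} to $\bar\rho(0)$, and restrict the pair to $[0,\frac1{n+1}]$. It joins $\bar\rho(0)$ to $f_0$, and its field vanishes at both ends. For large $n$ it stays within $\eta$ of $\bar\rho(0)$, by continuity at $t=0$. We run it on the first half of $[0,\frac1k]$, and we join $f_0$ to $f_1$ on the second half. We treat the last interval symmetrically, using the reversed pair for $\bar\rho(1)$. The distance from $\bar\rho$ is still at most $4\eta$, which proves (a).

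\medskip\noindent\emph{Step 3: a solution with smaller norm.}
For (b), we may assume that the mean $m$ of $\bar\rho$ is nonnegative and that $\bar\rho\not\equiv0$. Write $\phi(t)=\|\bar\rho(t)\|_{L^q}$, and define
\[
\pi(t)=\begin{cases}m\,\bar\rho(t)^+/\|\bar\rho(t)^+\|_{L^1}&\text{if $q=1$ and $m>0$},\\ m&\text{otherwise},\end{cases}
\qquad r(t)=\|\bar\rho(t)-\pi(t)\|_{L^q}.
\]
The path $\pi$ is continuous and nonnegative, and its mean and its $L^q$-norm both equal $m$. The equality case of Jensen's inequality shows that $\phi(t)>m$ whenever $r(t)>0$. For $\delta>0$ set
\[
\tilde\rho=\lambda\bar\rho+(1-\lambda)\pi,\qquad\lambda(t)=1-\frac{2\delta}{\max\{r(t),2\delta\}} .
\]
Then $\|\tilde\rho-\bar\rho\|_{C_tL^q_x}\le2\delta$, and $\tilde\rho=\pi$ where $r\le2\delta$. Since $\lambda<1$, compactness gives $\delta'\in(0,\delta]$ such that $\|\tilde\rho(t)\|_{L^q}\le\phi(t)-\delta'$ on $\{r\ge\delta\}$.

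Apply Step 1 to $\tilde\rho$ with $4\eta=\delta'$, taking $k$ so large that $r$ oscillates by at most $\delta$ on each interval $[\frac ik,\frac{i+1}k]$. Call the result $(\rho^0,b^0)$. We claim that $\|\rho^0(t)\|_{L^q}\le\phi(t)$ for all $t$.

This is clear if $r(t)\ge\delta$. Otherwise $\tilde\rho=\pi$ on the whole interval containing $t$. On that interval $\rho^0$ is the constant $m$ if $q>1$, and it is nonnegative if $q=1$. In both cases its norm is $m\le\phi(t)$, which proves the claim. Consequently
\[
\|\rho^0-\bar\rho\|_{C_tL^q_x}\le3\delta,\qquad 0\le e(t)\coloneqq\phi(t)^q-\|\rho^0(t)\|_{L^q}^q\le3q(\max\phi)^{q-1}\delta .
\]
If $q=1$ and $\bar\rho\ge0$, then $e=0$ and we are done. We exclude this case from now on.

\medskip\noindent\emph{Step 4: condition (b).}
Every time has a neighborhood that meets at most two local moves, with cubes $P$ and $P'$. On that neighborhood and outside $P\cup P'$, the field $b^0$ vanishes and $\rho^0$ is a stationary step function. If $\bar\rho\ge0$, then $q>1$ and $m>0$, and for $n$ large we have
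\[
\int_{P\cup P'}\rho^0(t)\le|P\cup P'|^{1/q'}\max\phi<m .
\]
In that case the step function is positive on some cube outside $P\cup P'$.

By compactness, there are a finite cover of $[0,1]$ by relatively open sets $U_l$, cubes $K_l$ and constants $c_l$ such that $(\rho^0,b^0)=(c_l,0)$ on $U_l\times K_l$. Moreover $c_l>0$ if $\bar\rho\ge0$. Passing to subcubes, we may assume that the $K_l$ are disjoint and that $\sum_l|c_l|^q|K_l|\le\delta$.

Let $(\chi_l)$ be a continuous partition of unity subordinate to $(U_l)$. Let $(\sigma_l,v_l)$ be given by the last assertion of Proposition \ref{prop-corr} for $K_l$, $c_l$ and $\chi_le$. Define
\[
\rho=\rho^0+\sum_l(\sigma_l-c_l\one_{K_l}),\qquad b=b^0+\sum_lv_l .
\]
The $l$-th corrections vanish outside $U_l\times K_l$. Hence $\rho b=\rho^0b^0+\sum_l\sigma_lv_l$, and $(\rho,b)$ is a solution. It is nonnegative if $\bar\rho$ is. By \eqref{corr},
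\[
\|\rho(t)\|_{L^q}^q=\|\rho^0(t)\|_{L^q}^q+e(t)=\phi(t)^q,\qquad\|\rho(t)-\rho^0(t)\|_{L^q}^q\le2^q\big(e(t)+\delta\big).
\]
Taking $\delta$ small proves (b).
\end{proof}

\begin{rmk}\label{rmk-both}
Let $q>1$, $\psi=\sin(2\pi x_1)$ and $f=|\psi|^{q'-1}\operatorname{sign}\psi$. If a solution starts from $f$ and $\rho b\in L^\infty_tL^1_x$, then \eqref{weak} gives
\[
\|\rho(t)\|_{L^q}\|\psi\|_{L^{q'}}\ge\int\rho(t)\psi\ge\|f\|_{L^q}\|\psi\|_{L^{q'}}-2\pi t\,\|\rho b\|_{L^\infty_tL^1_x}.
\]
So (a) and (b) are incompatible for the path $\bar\rho(t)=(1-\sqrt t)f$.
\end{rmk}

\paragraph{Existence of universal fields.}
These come directly from the relaxation to the mean.

\begin{proof}[Proof of Theorem \ref{thm-univ}(i) and (ii)]
Take the field of Proposition \ref{prop-relax} that is independent of the datum, followed by its reversal. The first half joins $\rho_0$ to the constant $E_0\rho_0=E_0\rho_1$. On the second half we use the reversal of the solution starting from $\rho_1$.
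\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ode}]
Let $b$ be given by Theorem \ref{thm-univ}(ii) for $(p,q)=(d,1)$. For small $r>0$, a nonnegative solution joins $\one_{B_r(x)}$ to $\one_{B_r(y)}$. By the superposition principle \cite{AC}, a nonnegative solution with bounded velocity is the family of time marginals of a measure concentrated on integral curves. Hence some integral curve starts in $B_r(x)$ and ends in $B_r(y)$. These curves are uniformly Lipschitz, so a subsequence converges uniformly as $r\to0$. Since $b$ is continuous, the limit is an integral curve from $x$ to $y$.
\end{proof}

\paragraph{The obstruction from the Sobolev embedding.}
We test the equation with small bumps that follow one trajectory and are deformed by the linearized flow. For the linearization of Sobolev flows, see Le Bris and Lions \cite{LBL}.

\begin{proof}[Proof of Theorem \ref{thm-univ}(iii)]
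A weak solution $\rho\in L^\infty_tL^q_x$ joins $f$ to the constant $c$ if
\begin{equation}\label{dual}
\int_0^1\!\!\int\rho\,(\partial_t\varphi+b\cdot\nabla\varphi)=c\int\varphi(1)-\int f\varphi(0)
\end{equation}
for all smooth $\varphi$. The embedding gives $\rho b\in L^1_{t,x}$, so by approximation \eqref{dual} holds for all $\varphi\in W^{1,1}([0,1];C^1(\T^d))$.

Fix Borel representatives of $b$ and $\nabla b$, lifted to $\R^d$. For $r>0$ define
\[
g_{t,x,r}(y)=\frac{b(t,x+ry)-b(t,x)}r-\nabla b(t,x)y,\qquad G_r(t,x)=\|g_{t,x,r}\|_{W^{1,p}(B_1)} .
\]
Writing the difference quotient as an integral of $\nabla b$ and using Fubini's theorem, we get
\[
\|G_r(t)\|_{L^p(\T^d)}\le C\sup_{|h|\le r}\|\nabla b(t,\cdot+h)-\nabla b(t)\|_{L^p(\T^d)} .
\]
By dominated convergence, $G_r\to0$ in $L^1([0,1]\times\T^d)$ as $r\to0$. Choose $r_k\to0$ such that $\sum_k\sum_{R=1}^k\|G_{Rr_k}\|_{L^1}<\infty$.

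The regular Lagrangian flow of $b$ preserves the Lebesgue measure \cite{DL,AC}. Therefore almost every one of its trajectories $\gamma$ is an absolutely continuous integral curve with
\begin{equation}\label{goodcurve}
A(t)\coloneqq\nabla b(t,\gamma(t))\in L^1(0,1),\qquad\lim_{k\to\infty}\int_0^1G_{Rr_k}(t,\gamma(t))\,dt=0\quad\text{for all integers }R\ge1 .
\end{equation}
Fix one such curve. Let the invertible matrix $J(t)$ solve $\dot J=AJ$ with $J(0)=\mathrm{Id}$, and fix an integer $R\ge\max_t\|J(t)\|$. Take $\psi\in C_c^\infty(B_1)$ with $\int\psi=0$ and $\|\psi\|_{L^{q'}}=1$, and set
\[
\varphi_k(t,x)=r_k^{-d/q'}\psi\Big(\frac{J(t)^{-1}(x-\gamma(t))}{r_k}\Big).
\]
At time $t$ this function is supported in $B_{Rr_k}(\gamma(t))$, so for large $k$ we may regard it as a function on $\T^d$. It has zero mean at every time, and $\|\varphi_k(0)\|_{L^{q'}}=1$. Since $\frac d{dt}J^{-1}=-J^{-1}A$,
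\[
|\partial_t\varphi_k+b\cdot\nabla\varphi_k|\le C'r_k^{-1-d/q'}\big|b(t,x)-b(t,\gamma(t))-A(t)(x-\gamma(t))\big|\one_{B_{Rr_k}(\gamma(t))},
\]
where $C'$ denotes constants independent of $k$ and $t$. We substitute $x=\gamma(t)+Rr_ky$ and use $W^{1,p}(B_1)\hookrightarrow L^{q'}(B_1)$. By \eqref{goodcurve},
\[
\epsilon_k\coloneqq\|\partial_t\varphi_k+b\cdot\nabla\varphi_k\|_{L^1_tL^{q'}_x}\le C'\int_0^1G_{Rr_k}(t,\gamma(t))\,dt\to0 .
\]

The functionals $\ell_k(f)=(\epsilon_k+\frac1k)^{-1}\int f\varphi_k(0)$ on $L^q$ thus have norms tending to infinity. By the Banach--Steinhaus theorem, the set of $f$ with $\sup_k|\ell_k(f)|<\infty$ is meagre. If $f$ is joined to a constant by $\rho$, then \eqref{dual} gives $|\ell_k(f)|\le\|\rho\|_{L^\infty_tL^q_x}$, so $f$ belongs to this set.
\end{proof}

\section{Construction of the compression}\label{sec-constr}

It remains to prove Theorem \ref{thm-comp}. The proof uses only the operations of Section \ref{sec-comp} and Lemma \ref{lem-move}. We obtain the pairs $(\rho_\theta,b_\theta)$ for all $\theta$ at once, as a fixed point in the spirit of \cite{BCK}.

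\paragraph{The parameters.}
We need an integer $M\ge2$, a multiple $N$ of $2M$, and for each $\theta\in(0,\theta_0]$ a number $\kappa=\kappa(\theta)\in(0,\theta_0]$, such that
\begin{subequations}
\begin{gather}
3M^{1/p'}\max\big\{\omega(\kappa\theta),\ \theta^{d/p-1}\omega(\kappa)\big\}\le\tfrac12\omega(\theta),\label{P1}\\
M^{-1/q}\kappa^{-d/q'}\le\tfrac12,\label{P2}\\
6MN^{\alpha-1}\kappa^{-\alpha}\le\tfrac12 .\label{P3}
\end{gather}
\end{subequations}
If $p<d$, take $\kappa=M^{-a}$, with $M$ so large that $\kappa\le\theta_0$ and $M^{-\beta}\le\frac16$. Both terms in the maximum equal $\kappa^{d/p-1}\omega(\theta)$, so \eqref{P1} and \eqref{P2} follow from \eqref{beta}. Since $\alpha<1$, condition \eqref{P3} holds for large $N$.

If $(p,q)=(d,1)$, take $M=2$, $N=24$ and $\kappa=\theta^{72}$. The maximum equals $72^{-1/d'}\omega(\theta)$, and $3\cdot36^{-1/d'}\le\frac12$ because $d'\le2$. This gives \eqref{P1}, while \eqref{P2} and \eqref{P3} hold with equality.

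In both cases $M$ and $N$ depend only on $d,p,q,\alpha$.

\paragraph{The spaces.}
Let $\mathcal X$ be the Banach space of families $\mathbf b=(b_\theta)_{0<\theta\le\theta_0}$ in $\V(Q)$ with finite norm
\[
\|\mathbf b\|_{\mathcal X}=\sup_\theta\max\Big\{\frac{\Sob(b_\theta)}{\omega(\theta)},\ \theta^\alpha\Hol(b_\theta)\Big\}.
\]
For a family $\boldsymbol\rho=(\rho_\theta)_{0<\theta\le\theta_0}$ in $C([0,1];L^q(Q))$, put
\[
\|\boldsymbol\rho\|_{\mathcal Y}=\sup_\theta\,\theta^{d/q'}\|\rho_\theta\|_{C_tL^q_x}.
\]
Let $\mathcal Y$ be the set of families of finite norm that satisfy
\[
\rho_\theta\ge0,\qquad\int\rho_\theta(t)=1\ \text{ for all }t,\qquad\rho_\theta(0)=\one_Q,\qquad\rho_\theta(1)=\theta^{-d}\one_{\theta Q}.
\]
This is a complete metric space. It is nonempty, because it contains the linear interpolations between the two endpoints. No equation is imposed at this stage.

\paragraph{The slabs.}
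Divide $Q$ into $N^d$ cells of side $1/N$. For $i=1,\dots,M$, the set
\[
S_i=\Big\{x\in Q:\ \frac{i-1}{2M}\le|x_1|\le\frac i{2M}\Big\}
\]
has volume $1/M$ and is a union of cells. Let $Z_i$ be the set of their centers.

We transfer the mass of $S_i$ to $\theta S_i$ in increasing order of $i$. During stage $i$, the rest of the mass forms the stationary density
\[
g_i=\theta^{-d}\sum_{j<i}\one_{\theta S_j}+\sum_{j>i}\one_{S_j}.
\]
This density vanishes on $\{\theta\frac{i-1}{2M}<|x_1|<\frac i{2M}\}$. Consequently
\begin{equation}\label{vacuum}
g_i=0\quad\text{a.e. on }sS_i,\qquad\text{for every }s\in[\theta,1].
\end{equation}
The transfer can therefore take place in a region free of other mass.

\paragraph{The new pair.}
Given $\mathbf b\in\mathcal X$, $\boldsymbol\rho\in\mathcal Y$ and $\theta$, stage $i$ consists of the following three pairs. In each of them we add $g_i$ to the density described.

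\begin{itemize}
\item[(A)] \emph{Compression.} Take the sum of the copies of $(\rho_{\kappa\theta},b_{\kappa\theta})$ in the cells $Q_{1/N}(z)$, $z\in Z_i$. Its density goes from $\one_{S_i}$ to $(\kappa\theta)^{-d}\sum_{z\in Z_i}\one_{Q_{\kappa\theta/N}(z)}$.

\item[(B)] \emph{Translation.} Let $s(t)=1-(1-\theta)(3t^2-2t^3)$, which decreases from $1$ to $\theta$. Take the density
\[
(\kappa\theta)^{-d}\sum_{z\in Z_i}\one_{Q_{\kappa\theta/N}(s(t)z)} .
\]
The field is the sum of those given by Lemma \ref{lem-move} for the curves $s(t)z$, with $r=\theta/N$ and with $\kappa$ in place of $\theta$. At time $t$ their supports lie in the cubes $s(t)Q_{1/N}(z)$, which are disjoint and contained in $s(t)S_i$. By \eqref{vacuum}, this pair is an exact solution, also after $g_i$ is added.

\item[(C)] \emph{Expansion.} Take the sum of the copies of the reversal of $(\theta^{-d}\rho_\kappa,b_\kappa)$ in the cubes $Q_{\theta/N}(\theta z)$, $z\in Z_i$. These cubes tile $\theta S_i$. The density starts from the final state of (B) and ends at $\theta^{-d}\one_{\theta S_i}$.
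\end{itemize}

The stages fit together, because
\[
g_1+\one_{S_1}=\one_Q,\qquad g_i+\theta^{-d}\one_{\theta S_i}=g_{i+1}+\one_{S_{i+1}}\ \ (i<M),\qquad g_M+\theta^{-d}\one_{\theta S_M}=\theta^{-d}\one_{\theta Q}.
\]
We denote the concatenation of these $3M$ pairs by $\big(\mathcal G(\boldsymbol\rho)_\theta,\mathcal F(\mathbf b)_\theta\big)$. The new field depends only on $\mathbf b$ and belongs to $\V(Q)$. The new density depends only on $\boldsymbol\rho$. It is continuous in $L^q$, nonnegative and supported in $Q$, and it has unit mass and the required endpoints.

\section{Estimates and proof of the compression theorem}\label{sec-est}

We show that $\mathcal F$ and $\mathcal G$ are contractions, and then that their fixed points solve the equation.

\paragraph{Estimates on the field.}
Concatenation multiplies both seminorms by $3M$. On the intervals of type (A), formula \eqref{scaling} with $\mu=1/M$ and $r=1/N$ gives
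\[
\Sob\le3M^{1/p'}\omega(\kappa\theta)\|\mathbf b\|_{\mathcal X},\qquad\Hol\le6MN^{\alpha-1}(\kappa\theta)^{-\alpha}\|\mathbf b\|_{\mathcal X}.
\]
On those of type (C) we have $\mu=\theta^d/M$ and $r=\theta/N$, so
\[
\Sob\le3M^{1/p'}\theta^{d/p}\omega(\kappa)\|\mathbf b\|_{\mathcal X},\qquad\Hol\le6MN^{\alpha-1}\theta^{1-\alpha}\kappa^{-\alpha}\|\mathbf b\|_{\mathcal X}.
\]
By \eqref{P1} and \eqref{P3}, in both cases $\Sob\le\frac12\omega(\theta)\|\mathbf b\|_{\mathcal X}$ and $\Hol\le\frac12\theta^{-\alpha}\|\mathbf b\|_{\mathcal X}$.

On the intervals of type (B), the field does not depend on $\mathbf b$. We absorb $M$ and $N$ into the constants. Lemma \ref{lem-move}, \eqref{P1} and \eqref{P3} then give
\[
\Sob\le C\theta^{d/p-1}\omega(\kappa)\le C\omega(\theta),\qquad\Hol\le C(\kappa\theta)^{-\alpha}\le C\theta^{-\alpha}.
\]
Thus $\mathcal F$ maps $\mathcal X$ into itself. The fields in (A) and (C) are linear in $\mathbf b$, so
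\begin{equation}\label{contr-b}
\|\mathcal F(\mathbf b)-\mathcal F(\mathbf b')\|_{\mathcal X}\le\tfrac12\|\mathbf b-\mathbf b'\|_{\mathcal X}.
\end{equation}

\paragraph{Estimates on the density.}
The stationary part satisfies $\|g_i\|_{L^q}\le2\theta^{-d/q'}$. In (B), the moving part has norm
\[
(\kappa\theta)^{-d}\big((\kappa\theta)^d/M\big)^{1/q}=M^{-1/q}(\kappa\theta)^{-d/q'}\le\tfrac12\theta^{-d/q'}
\]
by \eqref{P2}. By \eqref{scaling}, the norms of the moving parts in (A) and (C) are at most
\[
M^{-1/q}(\kappa\theta)^{-d/q'}\|\boldsymbol\rho\|_{\mathcal Y}\qquad\text{and}\qquad\theta^{-d}(\theta^d/M)^{1/q}\kappa^{-d/q'}\|\boldsymbol\rho\|_{\mathcal Y},
\]
respectively. These two numbers are equal, and they are at most $\frac12\theta^{-d/q'}\|\boldsymbol\rho\|_{\mathcal Y}$. So $\mathcal G$ maps $\mathcal Y$ into itself. Only the moving parts in (A) and (C) depend on $\boldsymbol\rho$, and they do so linearly. Hence
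\begin{equation}\label{contr-rho}
\|\mathcal G(\boldsymbol\rho)-\mathcal G(\boldsymbol\rho')\|_{\mathcal Y}\le\tfrac12\|\boldsymbol\rho-\boldsymbol\rho'\|_{\mathcal Y}.
\end{equation}

\paragraph{Estimates on the defect.}
For a compactly supported pair, let $\Def(\rho,b)$ be the supremum of the absolute value of the left-hand side of \eqref{weak}. The supremum is taken over all $t_1\le t_2$ and all $\psi\in C^\infty(\R^d)$ with $|\nabla\psi|\le1$. The pair is a solution exactly when $\Def(\rho,b)=0$.

The defect is unchanged by reversal and by affine rescaling of the time interval, and it is subadditive under concatenation. Copying a pair into $Q_r(z)$ multiplies the defect by $r^{d+1}$, as one sees by testing the original pair with $r^{-1}\psi(z+r\,\cdot)$.

Let $\boldsymbol\rho\in\mathcal Y$ and $\mathbf b\in\mathcal X$, and write $\Def_\theta=\Def(\rho_\theta,b_\theta)$. Each $\rho_\theta(t)$ is a probability density on $Q$, so
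\begin{equation}\label{def-finite}
\Def_\theta\le\sqrt d+\|b_\theta\|_{L^\infty}\le C\big(1+\|\mathbf b\|_{\mathcal X}\big)\theta^{-\alpha}.
\end{equation}
We now estimate the defect of the new pair. The intervals of type (B) contribute nothing. In (A) and (C) the cubes are disjoint and $g_i$ vanishes on them by \eqref{vacuum}, so the flux is the sum of the fluxes of the individual copies. Over all stages there are $N^d$ copies of each type. Therefore
\begin{equation}\label{def-rec}
\Def\big(\mathcal G(\boldsymbol\rho)_\theta,\mathcal F(\mathbf b)_\theta\big)
\le N^dN^{-d-1}\Def_{\kappa\theta}+N^d\theta^{-d}\Big(\frac\theta N\Big)^{d+1}\Def_\kappa
=\frac{\Def_{\kappa\theta}+\theta\,\Def_\kappa}N .
\end{equation}

\paragraph{Conclusion.}
The three estimates now give the model solution.

\begin{proof}[Proof of Theorem \ref{thm-comp}]
By \eqref{contr-b} and \eqref{contr-rho}, there are $\mathbf b\in\mathcal X$ and $\boldsymbol\rho\in\mathcal Y$ with $\mathcal F(\mathbf b)=\mathbf b$ and $\mathcal G(\boldsymbol\rho)=\boldsymbol\rho$. The sign, the support, the endpoints and the three bounds in the theorem follow from the definitions of $\mathcal X$ and $\mathcal Y$.

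It remains to check the equation. By \eqref{def-finite}, the number $\Def^*=\sup_\theta\theta^\alpha\Def_\theta$ is finite. By \eqref{def-rec} and \eqref{P3},
\[
\theta^\alpha\Def_\theta\le\frac{2\kappa^{-\alpha}}N\,\Def^*\le\frac12\Def^*\qquad\text{for every }\theta\in(0,\theta_0].
\]
Hence $\Def^*=0$, and every pair $(\rho_\theta,b_\theta)$ solves \eqref{CE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L.~Ambrosio and G.~Crippa, Continuity equations and ODE flows with non-smooth velocity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1191--1244.

\bibitem{BCD} E.~Bru\`e, M.~Colombo and C.~De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1055--1090.

\bibitem{BCK} E.~Bru\`e, M.~Colombo and A.~Kumar, Sharp nonuniqueness in the transport equation with Sobolev velocity field, \emph{J. Eur. Math. Soc.} (2026), online first; arXiv:2405.01670.

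\bibitem{CC} L.~Caravenna and G.~Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, \emph{Comm. Partial Differential Equations} 46 (2021), 1488--1520.

\bibitem{CL} A.~Cheskidov and X.~Luo, Nonuniqueness of weak solutions for the transport equation at critical space regularity, \emph{Ann. PDE} 7 (2021), Paper No.~2.

\bibitem{CM} F.~Cianfrocca and S.~Modena, On some typicality and density results for nonsmooth vector fields and the associated ODE and continuity equation, arXiv:2507.22754 (2025).

\bibitem{CCK} M.~Colombo, R.~Colombo and A.~Kumar, A convex integration scheme for the continuity equation past the Sobolev embedding threshold, arXiv:2504.03578 (2025).

\bibitem{CS} R.~Colombo and M.~Sorella, On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields, arXiv:2612.02149 (2026).

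\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Huy} L.~Huysmans, The sharp well-posedness threshold for transport and applications to fluid equations, arXiv:2612.05928 (2026).

\bibitem{Kumar} A.~Kumar, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields, \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No.~114.

\bibitem{LBL} C.~Le Bris and P.-L.~Lions, Renormalized solutions of some transport equations with partially $W^{1,1}$ velocities and applications, \emph{Ann. Mat. Pura Appl.} 183 (2004), 97--130.

\bibitem{MoSa} S.~Modena and G.~Sattig, Convex integration solutions to the transport equation with full dimensional concentration, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 37 (2020), 1075--1108.

\bibitem{MoSz18} S.~Modena and L.~Sz\'ekelyhidi, Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018), Paper No.~18.

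\bibitem{MoSz19} S.~Modena and L.~Sz\'ekelyhidi, Jr., Non-renormalized solutions to the continuity equation, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No.~208.

\end{thebibliography}

\end{document}
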